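\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Lor}{\mathcal{L}_{\mathrm{or}}}
\newcommand{\Lr}{\mathcal{L}_{\mathrm{r}}}
\newcommand{\pow}[1]{(\!(#1)\!)}
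\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Ginf}{\Gamma_{\infty}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\conv}{conv}

\title[Boundedly closed ordered fields]{Boundedly closed ordered fields and a criterion for the definability of convex valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of an ordered field $k$ and an ordered abelian group $G$ such that every convex valuation with residue field elementarily equivalent to $k$ and value group elementarily equivalent to $G$ is definable in the language of ordered rings. This replaces the sufficient conditions of Krapp, Kuhlmann and Leh\'ericy by a necessary and sufficient one. We show that the criterion differs from its henselian counterpart, that it cannot be restricted to formulas of bounded quantifier complexity, and that elementary equivalence cannot be replaced by isomorphism.
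\end{abstract}

\maketitle

\section{Introduction}

An ordered field $K$ can be studied in the language $\Lr$ of rings or in its expansion $\Lor$ by the ordering. In either language, one would like to read off the definability\footnote{Parameters are allowed unless the contrary is stated.} of a valuation $v$ on $K$ from the value group $vK$ and the residue field $Kv$. Krapp, Kuhlmann and Leh\'ericy \cite[Theorem~5.3]{KKL} proved that a henselian valuation is $\Lor$-definable in each of three cases: $vK$ is discretely ordered, $vK$ is not closed in its divisible hull, or $Kv$ is not closed in its real closure. They also observed that these conditions are not necessary. Dittmann, Jahnke, Krapp and Kuhlmann \cite{DJKK} extended the theorem to all convex valuations, and showed that $\Lr$ and $\Lor$ define the same henselian valuations. Consequences for definable ranks are drawn in \cite{KKV}.

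For henselian valuations, exact results are available. Almost real closed fields were treated by Delon and Farr\'e \cite{DF}. Boissonneau, De Mase, Jahnke and Touchard \cite[Theorems~A and~B]{BDJT} showed that the first two conditions above describe the non-trivial value groups which force a henselian valuation to be $\Lr$-definable, and that a residue field of characteristic $0$ does so precisely when it is not t-henselian. In \cite[Section~2]{BDJT}, they also express the definability of a single henselian valuation of residue characteristic $0$ as the failure of a property called co-augmentability. This work relies on the Ax--Kochen--Ershov principle, which fails for convex valuations. To our knowledge, no exact criterion has been given for the latter.

We give one here. Call an ordered field $k$ \emph{boundedly closed} if weak polynomial inequalities, conjunctions, disjunctions and quantifiers over $[-1,1]$ define only closed sets in $k$. Let $\Ginf(k)$ be the value group of the convex hull of $k$ in a $|k|^+$-saturated elementary extension. We prove that \emph{all convex valuations $v$ with $Kv\equiv k$ and $vK\equiv G$ are $\Lor$-definable if and only if}
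\[
k\text{ \emph{is not boundedly closed}}\qquad\text{\emph{or}}\qquad G\not\equiv G\oplus\Ginf(k).
\]
The condition of \cite{KKL} on the residue field is a special case of the first alternative, and their two conditions on the value group are special cases of the second.

After fixing notation in Section~\ref{sec:prelim}, we show in Section~\ref{sec:groups} how an undefinable convex subgroup constrains the corresponding quotient (see Proposition~\ref{prop:groups}). Section~\ref{sec:bc} identifies the boundedly closed fields, up to elementary equivalence, as the residue fields of undefinable convex valuations (see Proposition~\ref{prop:overspill} and Theorem~\ref{thm:selfplace}). The main result is Theorem~\ref{thm:main} in Section~\ref{sec:def}. It is followed by criteria in terms of the residue field alone, with and without parameters (see Corollary~\ref{cor:residue}), and by a criterion for a single henselian valuation (see Corollary~\ref{cor:hens}). Section~\ref{sec:examples} rules out several simplifications of the main theorem (see Example~\ref{ex:complete} and Propositions~\ref{prop:hierarchy} and~\ref{prop:omega1}). Two remaining problems are stated in Section~\ref{sec:questions}.

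\section{Preliminaries on convex valuations}\label{sec:prelim}

Our reference for valuation theory is \cite{EP}. We put $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For ordered fields and ordered abelian groups, the symbols $\equiv$ and $\preceq$ and the word \emph{definable} always refer to the language containing $<$. A valuation is \textbf{definable} if its valuation ring is. In the lexicographic sum $G\oplus H$, the summand $H$ is convex. Hahn sums are denoted by $\coprod$, and the Hahn field $k\pow{G}$ is ordered by the sign of the leading coefficient.

Let $K$ be an ordered field. We write $I_K$, or just $I$, for the interval $[-1,1]$ in $K$. The convex valuation rings of $K$ are the subrings containing $I$. They form a chain, and every henselian valuation ring is among them. Let $v$ be a convex valuation with ring $\OO_v$, maximal ideal $\MM_v$ and residue map $\res$. Then $Kv$ is an ordered field and $\res(I_K)=I_{Kv}$. The group $U_v$ of positive units of $\OO_v$ and its subgroup $1+\MM_v$ are convex in the ordered multiplicative group $K^{>0}$. The maps $-v$ and $\res$ induce isomorphisms of ordered groups
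\begin{equation}\label{eq:mult}
K^{>0}/U_v\cong vK,\qquad U_v/(1+\MM_v)\cong (Kv)^{>0}.
\end{equation}
If $U_v$ or $\MM_v$ is definable, then so is $v$. If $t>0$ has the least positive value in $vK$, then
\begin{equation}\label{eq:discrete}
\MM_v=\{x\in K\mid x^2<t\}=\{x\in K\mid x^2\le t\}.
\end{equation}

\begin{fact}\label{fact:ake}
Let $u$ and $u'$ be henselian valuations on ordered fields $K$ and $K'$.
\begin{enumerate}
\item \emph{(\cite[Corollary~4.2]{Farre}.)} If $Ku\equiv K'u'$ and $uK\equiv u'K'$, then $(K,<,u)\equiv(K',<,u')$.
\item \emph{(\cite[Corollary~4.3]{DJKK}.)} A definable refinement of $u$ induces a definable valuation on $Ku$.
\end{enumerate}
\end{fact}

\section{Undefinable convex subgroups}\label{sec:groups}

\begin{definition}
Let $A$ be a non-trivial ordered abelian group. Choose an $|A|^+$-saturated elementary extension $A^*$, let $\conv(A)$ be the convex hull of $A$ in $A^*$, and set $A^\infty=A^*/\conv(A)$.
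\end{definition}

By saturation, $\conv(A)$ is not definable in $A^*$. In particular, $A^\infty$ is non-trivial. The following is due to Delon and Lucas \cite[Proposition~1]{DL}.

\begin{fact}\label{fact:hull}
We have $A\preceq\conv(A)\preceq A^*$.
\end{fact}

As in \cite{BDJT,DF,DL}, we reduce questions on convex subgroups to coloured chains. Fix $n\ge2$ and an ordered abelian group $G$. For $g\in G\setminus nG$, let $F_n(g)$ be the largest convex subgroup $C$ with $g\notin C+nG$. We call these the \textbf{$F$-subgroups} of $G$. For $g\ne0$, let $A_n(g)$ be the union of $\{0\}$ and all $F$-subgroups not containing $g$.\footnote{Equivalently, $A_n(g)$ is the smallest convex subgroup modulo which the convex subgroup generated by $g$ is $n$-regular.} The \textbf{$n$-spine} $\Sp_n(G)$ is the set of all $A_n(g)$ and $F_n(g)$, which we order by inclusion. Its colours record whether a point $C$ is of the form $A_n(g)$, whether it is an $F$-subgroup, whether $G/C$ is discrete, and the Szmielew invariants of
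\[
Q(G,C)=\Big(\bigcap_{C'\supsetneq C\text{ convex}}(C'+nG)\Big)\Big/(C+nG).
\]
This group is trivial unless $C$ is an $F$-subgroup.

\begin{fact}[Gurevich, Schmitt; see \cite{GS,Schmitt}]\label{fact:spines}
The subgroups $A_n(g)$ and $F_n(g)$ are uniformly definable from $g$, and in this way the coloured chain $\Sp_n(G)$ is interpretable in $G$, uniformly in $G$. Moreover, $G\equiv G'$ if and only if $\Sp_n(G)\equiv\Sp_n(G')$ for all $n\geq 2$.
\end{fact}

The next lemma is standard (cf.\ \cite{DL,Schmitt}).

\begin{lemma}\label{lem:local}
Let $H$ be a convex subgroup of $G$ and let $T\in\{A_n,F_n\}$.
\begin{enumerate}
\item As a coloured chain, $\Sp_n(H)=\{C\in\Sp_n(G)\mid C\subsetneq H\}$. For $g\in H$, the subgroup $T(g)$ is the same in $H$ and in $G$.
\item The $F$-subgroups of $G/H$ are the $C/H$, where $C\supseteq H$ is an $F$-subgroup of $G$. If $T(g)\supseteq H$, then $T(g+H)=T(g)/H$. The map $C\mapsto C/H$ is an isomorphism from the coloured chain $\{C\in\Sp_n(G)\mid C\supsetneq H\}$ onto that of the non-zero points of $\Sp_n(G/H)$.
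\end{enumerate}
\end{lemma}

\begin{proof}
Since $H$ is pure in $G$, the subgroup $F_n(g)$ is the same in both groups for $g\in H$. If $g\in G$ and $F_n(g)\subsetneq H$, then $g$ is congruent modulo $nG$ to some $h\in H$, and $F_n(g)=F_n(h)$. So the $F$-subgroups of $H$ are those of $G$ properly contained in $H$. Hence $A_n(g)$ is also the same in both groups for $g\in H$. If $g\notin H$ and $A_n(g)\subsetneq H$, then $A_n(g)=A_n(h)$ for any $h\in H\setminus A_n(g)$.

For $C\supseteq H$, the condition $g\in C+nG$ can be tested in $G/H$. This gives the assertions on $F_n$ in (2), and those on $A_n$ follow by taking unions.

Finally, the discreteness of $G/C$ and the group $Q(G,C)$ depend only on $G/C$. If $C\subsetneq H$, then $G/C$ is discrete if and only if $H/C$ is, and $Q(H,C)\cong Q(G,C)$ because $H$ is pure and the numerator of $Q(G,C)$ lies in $H+nG$.
\end{proof}

We treat chains by the usual combination of Ramsey's theorem and Ehrenfeucht--Fra\"iss\'e games (cf.\ \cite{Rosenstein}). Fix finitely many colours and $m\in\N$, and let $\equiv_m$ denote equivalence for sentences of quantifier rank at most $m$. It has finitely many classes, each axiomatised by one sentence, and it is compatible with ordered sums. Let $E\cdot J$ be the sum of copies of a coloured chain $E$ along a chain $J$. Then $J\equiv J'$ implies $E\cdot J\equiv E\cdot J'$. We write $\omega^*$ for the reverse of $\omega$ and $\zeta$ for $\omega^*+\omega$.

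Suppose that $E+E\equiv_m E$. In a coloured chain $X$, write $x\to x'$ if $x<x'$ and $[x,x')\equiv_m E$. This relation is definable. Call $x_0$ an \textbf{$E$-point} of $X$ if for cofinally many $x\in X$ there is $x'\in X$ with $x_0\to x\to x'$. This is a first-order property of $x_0$, and it depends only on $X^{\ge x_0}$.

\begin{lemma}\label{lem:chains}
Let $X$ be a non-empty coloured chain without last element.
\begin{enumerate}
\item There is some $E\equiv_m E+E$ for which $X$ has an $E$-point.
\item If $X$ has an $E$-point, then it has cofinally many.
\item Suppose that $X$ is undefinable in $Z=X+Y$ and that $x_0$ is an $E$-point of $X$. Then $Y\equiv_m E\cdot\omega^*+W$ for some coloured chain $W$. If $x_0$ is also an $E$-point of $Z$, then $Y\equiv_m E\cdot\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to an elementary substructure of $X$, or of $(Z,X,x_0)$, we may assume that all chains are countable. Ramsey's theorem yields a cofinal sequence $x_0<x_1<\ldots$ such that all $[x_i,x_j)$ with $i<j$ are $\equiv_m$-equivalent. Then $E=[x_0,x_1)$ is as required in (1).

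Next, observe that
\begin{equation}\label{eq:absorb}
x_0\to x\to x'\le z\ \text{ and }\ x_0\to z\quad\text{imply}\quad x\to z.
\end{equation}
Indeed, $[x,z)\equiv_m E+[x',z)\equiv_m E+E+[x',z)\equiv_m[x_0,z)\equiv_m E$. Thus, if $x_0$ is an $E$-point and $x_0\to x\to x'$, then $x$ is an $E$-point. This proves (2).

For (3), let $y\in Y$. The set of all $x$ such that $x_0\to x\to x'\le y$ for some $x'$ is definable in $Z$ and contains a cofinal subset of $X$. It must meet $Y$, since otherwise its downward closure would define $X$. So we can choose a coinitial sequence $y_0>y_1>\ldots$ in $Y$ and elements $y_i'$ with $x_0\to y_i\to y_i'$ and $y_{i+1}'\le y_i$. By \eqref{eq:absorb} we have $y_{i+1}\to y_i$, whence $Y^{<y_0}\equiv_m E\cdot\omega^*$. If $x_0$ is an $E$-point of $Z$, we can also choose a cofinal sequence $y_0=z_0<z_1<\ldots$ and elements $z_i'$ with $x_0\to z_i\to z_i'\le z_{i+1}$. Then $z_i\to z_{i+1}$, whence $Y^{\ge y_0}\equiv_m E\cdot\omega$.
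\end{proof}

\begin{proposition}\label{prop:groups}
Let $D\subsetneq H$ be convex subgroups of an ordered abelian group $B$. Suppose that $H$ is undefinable in $B$, and let $A\equiv H/D$.
\begin{enumerate}
\item If there is some $A_0\preceq B$ contained in $H$ such that the projection $A_0\to H/D$ is an elementary embedding, then $B/H\equiv A^\infty$.
\item In any case, $B/H\equiv (B/H)\oplus A^\infty$.
\end{enumerate}
In particular, the theory of $A^\infty$ depends only on the theory of $A$.
\end{proposition}

\begin{proof}
By Fact~\ref{fact:hull}, the hypothesis of (1) holds for $B=A^*$, $H=\conv(A)$ and $D=\{0\}$, and likewise for any group elementarily equivalent to $A$ in place of $A$. So the last assertion follows from (1). Moreover, for (1) it suffices to describe the theory of each $\Sp_n(B/H)$ in terms of $A$ alone. Put $G=B/H$ and $G'=G\oplus A^\infty$, and fix $n\ge2$. We use Fact~\ref{fact:spines} and Lemma~\ref{lem:local} freely.

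\emph{Case 1: some non-zero element of $A$ lies in no $F$-subgroup.} In the situation of (1), $A_0\equiv A$ has such an element, and this element lies in no $F$-subgroup of $B$. Hence $G$ has no $F$-subgroups, that is, $G$ is $n$-divisible. Its $n$-spine is then isomorphic to that of $\Q$. In particular, $A^\infty$ is $n$-divisible.

For (2), note that since $H/D\equiv A$, some $a\in H\setminus D$ lies in no $F$-subgroup of $H$. Let $P$ be the intersection of $B$ with all its $F$-subgroups containing $a$. Then $P$ is definable and contains $H$, so $P\supsetneq H$. Every $F$-subgroup of $G$ contains $P/H$, and every $F$-subgroup of $G'$ contains $(P/H)\oplus A^\infty$. Therefore the non-zero points of $\Sp_n(G)$ and of $\Sp_n(G')$ form isomorphic coloured chains. Both groups have a non-trivial $n$-divisible convex subgroup. So $\{0\}$ is a point of both spines, with the same colours as in $\Sp_n(\Q)$. Thus $\Sp_n(G)\cong\Sp_n(G')$.

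\emph{Case 2: $A$ is the union of its $F$-subgroups.} Then the same holds for $H/D$ and for $H$. Write $Z=\Sp_n(B)=X+Y$ with $X=\Sp_n(H)$. As $H=\bigcup X$, the chain $X$ has no last element and is undefinable in $Z$. Moreover, $H\notin Z$, and $A_n(g)\supseteq H$ for all $g\in B\setminus H$. Hence $\{0\}\notin\Sp_n(G)$, and so $A^\infty\notin\Sp_n(G')$. This gives
\[
\Sp_n(G)\cong Y,\qquad \Sp_n(G')\cong\Sp_n(A^\infty)+Y.
\]
Restrict to finitely many colours, fix $m$, and choose $E$ such that $\Sp_n(A)$ has an $E$-point.

In the situation of (1), Lemma~\ref{lem:chains}~(2) provides a non-zero $E$-point $T(a)$ of $\Sp_n(A_0)$, where $a\in A_0$ and $T\in\{A_n,F_n\}$. Let $C$ be $T(a)$ as computed in $B$. Then $C$ is an $E$-point of $Z$, and $T(a+D)$ is an $E$-point of $\Sp_n(H/D)$. We have $C\subsetneq H$ since $a\notin C$, and $D\subsetneq C$ since $C\cap A_0\ne\{0\}=D\cap A_0$. So $T(a+D)=C/D$, and $C$ is also an $E$-point of $X$. Lemma~\ref{lem:chains}~(3) gives $\Sp_n(G)\equiv_m E\cdot\zeta$. In particular, $\Sp_n(A^\infty)\equiv_m E\cdot\zeta$.

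For (2), note that $\Sp_n(H/D)$ has cofinally many $E$-points, so $X$ has one. Hence $Y\equiv_m E\cdot\omega^*+W$ for some $W$. Since $\zeta+\omega^*\equiv\omega^*$, we obtain
\[
\Sp_n(G')\equiv_m E\cdot(\zeta+\omega^*)+W\equiv_m E\cdot\omega^*+W\equiv_m\Sp_n(G).
\]
As $m$ and the finite set of colours were arbitrary, the proof is complete.
\end{proof}

\begin{remark}\label{rem:groups}
If $G\equiv G\oplus A^\infty$, then $G$ is densely ordered and closed in its divisible hull. Indeed, $\conv(A)$ is undefinable in $A^*$. So for no $n$ is $\{0\}$ an $F$-subgroup of $A^\infty$, and the same follows for $G\oplus A^\infty$ and for $G$. But $F_2(g)=\{0\}$ if $g$ is the least positive element of $G$, and $F_n(g)=\{0\}$ if $g/n\notin G$ is a limit point of $G$.
\end{remark}

\section{Boundedly closed ordered fields}\label{sec:bc}

\subsection{Positive bounded formulas}

The following class of formulas, and the approximations used below, are modelled on Henson's logic for Banach spaces \cite{Henson}.

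\begin{definition}
An $\Lor$-formula is \textbf{positive bounded} if it is built from inequalities $f\ge0$, where $f$ is a polynomial over $\Z$, by means of $\wedge$, $\vee$ and the quantifiers $\exists y\in I$ and $\forall y\in I$. An ordered field $k$ is \textbf{boundedly closed} if every positive bounded formula $\varphi(x_1,\ldots,x_n)$ defines a subset of $k^n$ which is closed in the order topology.
\end{definition}

Boundedly closed fields form an elementary class, with one axiom for each $\varphi$. Since sections of closed sets are closed, allowing parameters in $\varphi$ does not change the definition.

\begin{lemma}\label{lem:basic}
Let $k$ be an ordered field.
\begin{enumerate}
\item $k$ fails to be boundedly closed if and only if some positive bounded formula with parameters defines $k^{>0}$.
\item If $k$ is boundedly closed, then it is closed in its real closure.
\end{enumerate}
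\end{lemma}

\begin{proof}
(1) The set $k^{>0}$ is not closed. Conversely, if $\ul a$ lies in the closure of $\varphi(k)$ but not in $\varphi(k)$, then $\exists\ul y\in I^n\,(\varphi(\ul a+\ul y)\wedge\bigwedge_i -x\le y_i\le x)$ defines $k^{>0}$.

(2) Let $s\notin k$ be a limit point of $k$ in its real closure. After scaling, $|s|<1$. If $f$ is the minimal polynomial of $s$, then $0$ lies in the closure of $f(I_k)$ but not in $f(I_k)$.
\end{proof}

\begin{proposition}\label{prop:overspill}
Let $v$ be a convex valuation on an ordered field $K$. If $v$ is undefinable, then $Kv$ is boundedly closed.

More precisely, suppose that $P=\{\varepsilon\in K\mid\varepsilon>\MM_v\}$ is not defined by a prenex formula with parameters and at most $r$ quantifier blocks. Then every prenex positive bounded formula with at most $r$ quantifier blocks defines a closed set in $Kv$.
\end{proposition}

\begin{proof}
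Positive bounded formulas can be brought into prenex form, so it suffices to prove the second assertion. Let $\varphi$ be such a formula. For a subformula $\psi(\ul x)$, let $\psi^+(\ul x,z)$ arise by replacing each inequality $f\ge0$ by $f+z\ge0$, leaving the quantifier bounds unchanged. For a tuple $\ul a$ from $\OO_v$, the set
\[
T_\psi(\ul a)=\{\varepsilon\in K\mid K\models\psi^+(\ul a,\varepsilon)\}
\]
is a final segment of $K$. By hypothesis it differs from $P$. Hence it meets $\MM_v$ if and only if it contains $P$. We claim that
\begin{equation}\label{eq:overspill}
Kv\models\psi(\res\ul a)\iff T_\psi(\ul a)\cap\MM_v\ne\emptyset\iff P\subseteq T_\psi(\ul a).
\end{equation}
The first equivalence is clear for an inequality $f\geq0$. We proceed by induction, using $\res(I_K)=I_{Kv}$. Disjunctions and existential quantifiers correspond to unions of sets $T_\psi$, and a union meets $\MM_v$ if and only if one of its members does. Conjunctions and universal quantifiers correspond to intersections, and an intersection contains $P$ if and only if all its members do. This proves \eqref{eq:overspill}.

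Now let $\res\ul a$ lie in the closure of $\varphi(Kv)$. There is some $\lambda\ge1$ in $\OO_v$ such that each polynomial $f$ in $\varphi$ satisfies $|f(\ul a,\ul y)-f(\ul a',\ul y)|\le\lambda\delta$ whenever $\ul y$ is a tuple from $I$ and $\max_i|a_i-a_i'|\le\delta\le1$. Let $\varepsilon\in P$ with $\varepsilon\le1$. Since $\varepsilon/(2\lambda)$ is a unit of $\OO_v$, there is some $\ul a'$ with $\max_i|a_i-a_i'|\le\varepsilon/(2\lambda)$ and $Kv\models\varphi(\res\ul a')$. By \eqref{eq:overspill}, $\varphi^+(\ul a',\varepsilon/2)$ holds in $K$, and hence so does $\varphi^+(\ul a,\varepsilon)$. Thus $P\subseteq T_\varphi(\ul a)$, which means that $Kv\models\varphi(\res\ul a)$.
\end{proof}

\subsection{Ordered fields isomorphic to their residue fields}

For the converse, we construct a place from an ordered field onto itself. The method is a back-and-forth argument of the kind used for Lyndon's preservation theorem \cite{Lyndon} and Friedman's self-embedding theorem \cite{Friedman}.

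Let $F\subseteq N$ be countable ordered fields such that $N$ is recursively saturated in the language with constants for the elements of $F$. For tuples $\ul a,\ul b$ of equal length from $I=I_N$, write $\ul a\rhd\ul b$ if every positive bounded formula with parameters from $F$ which holds of $\ul a$ also holds of $\ul b$. The empty tuples are in this relation.

\begin{lemma}\label{lem:backforth}
\begin{enumerate}
\item Let $\ul a\rhd\ul b$. For every $a'\in I$ there is $b'\in I$ with $\ul aa'\rhd\ul bb'$, and for every $b'\in I$ there is $a'\in I$ with $\ul aa'\rhd\ul bb'$.
\item Let $(a_i)$ and $(b_i)$ be enumerations of $I$, possibly with repetitions, such that $(a_1,\ldots,a_r)\rhd(b_1,\ldots,b_r)$ for all $r$. Then $N$ has a convex valuation $v$, trivial on $F$, such that $Nv\cong N$ as ordered fields over $F$, and $a_i\in\MM_v$ if and only if $b_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
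(1) Let $\varphi$ range over the positive bounded formulas with parameters from $F$. Given $a'$, consider the recursive set of conditions $y\in I$ and $\varphi(\ul a,a')\Rightarrow\varphi(\ul b,y)$. Among finitely many $\varphi$, let $\psi$ be the conjunction of those true of $\ul aa'$. Then $\exists y\in I\,\psi(\ul x,y)$ holds of $\ul a$, and hence of $\ul b$. So the conditions are finitely satisfiable, and we let $b'$ realise them.

Given $b'$, consider $y\in I$ and $\varphi(\ul a,y)\Rightarrow\varphi(\ul b,b')$. Among finitely many $\varphi$, let $\psi$ be the disjunction of those false of $\ul bb'$. Then $\forall y\in I\,\psi(\ul x,y)$ fails for $\ul b$, and hence for $\ul a$. Again the conditions are finitely satisfiable, and we let $a'$ realise them.

(2) Polynomial equations and weak inequalities are positive bounded. So $a_i\mapsto b_i$ extends to an $F$-algebra homomorphism $\pi\colon F[I]\to N$ preserving $\le$. The localisation of $F[I]$ at $\ker\pi$ contains $I$, so it is the ring of a convex valuation $v$. The map $\pi$ induces an embedding of ordered fields $Nv\to N$ over $F$. Its image is a field containing $I$, and thus equals $N$.
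\end{proof}

\begin{definition}\label{def:ginf}
For an ordered field $k$, we put $\Ginf(k)=(k^{>0})^\infty$.
\end{definition}

By Proposition~\ref{prop:groups}, the theory of $\Ginf(k)$ depends only on the theory of $k$. By \eqref{eq:mult}, we may take $\Ginf(k)$ to be the value group of the convex hull of $k$ in any $|k|^+$-saturated elementary extension.

\begin{theorem}\label{thm:selfplace}
Let $k$ be a countable boundedly closed field. Then there are $N\succeq k$ and an undefinable convex valuation $v$ on $N$, trivial on $k$, such that $Nv\cong N$ over $k$ and $vN\equiv\Ginf(k)$.
\end{theorem}

\begin{proof}
Put $F=k$, and let $N\succeq k$ be countable and recursively saturated in the language with constants for $k$. Let $\ul a\rhd\ul b$ and let $S\subseteq N$ be definable. We claim that there are $a',b'\in I$ with $\ul aa'\rhd\ul bb'$ and
\begin{equation}\label{eq:diag}
(a'\notin S\text{ and }b'=0)\quad\text{or}\quad(a'\in S\text{ and }b'\ne0).
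\end{equation}
Consider the recursive set of conditions $y\in I\setminus S$ and $\varphi(\ul a,y)\Rightarrow\varphi(\ul b,0)$, with $\varphi$ as before. If it is realised, we obtain the first alternative. Otherwise it is not finitely satisfiable. Taking a disjunction, we then find a positive bounded formula $\psi$ over $k$ such that $\psi(\ul b,0)$ fails, while $\psi(\ul a,y)$ holds for all $y\in I\setminus S$. As $N$ is boundedly closed, $\psi(\ul b,b')$ fails for some non-zero $b'\in I$. Choose $a'$ with $\ul aa'\rhd\ul bb'$ by Lemma~\ref{lem:backforth}~(1). Then $\psi(\ul a,a')$ fails, so $a'\in S$. This proves the claim.

There are only countably many definable sets $S$. Alternating the claim with Lemma~\ref{lem:backforth}~(1), we obtain enumerations as in Lemma~\ref{lem:backforth}~(2) such that for every $S$ some pair $(a_i,b_i)$ satisfies \eqref{eq:diag}. For the resulting valuation $v$, the ideal $\MM_v$ differs from every $S$.

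Finally, $k\to Nv$ is an elementary embedding, since $Nv\cong N$ over $k$. Proposition~\ref{prop:groups}~(1), applied to $B=N^{>0}$, $H=U_v$, $D=1+\MM_v$ and $A=A_0=k^{>0}$, gives $vN\equiv\Ginf(k)$.
\end{proof}

\section{Definable convex valuations}\label{sec:def}

\subsection{The criterion}

A convex valuation $v$ on an ordered field $K$ is \textbf{of type $(k,G)$} if $Kv\equiv k$ and $vK\equiv G$.

\begin{theorem}\label{thm:main}
For an ordered field $k$ and an ordered abelian group $G$, the following are equivalent.
\begin{enumerate}
\item Every convex valuation of type $(k,G)$ is definable.
\item There is one $\Lor$-formula which, for suitable parameters, defines every convex valuation of type $(k,G)$.
\item $k$ is not boundedly closed, or $G\not\equiv G\oplus\Ginf(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ordered valued fields of type $(k,G)$ form an elementary class. If (1) holds, then by compactness finitely many formulas suffice, and additional parameters combine them into one. So (1) and (2) are equivalent.

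Suppose that $v$ is an undefinable convex valuation of type $(k,G)$ on $K$. By Proposition~\ref{prop:overspill}, $Kv$ is boundedly closed, and hence so is $k$. Moreover, $U_v$ is undefinable in the ordered group $K^{>0}$. By \eqref{eq:mult} and Proposition~\ref{prop:groups}~(2), we have $vK\equiv vK\oplus\Ginf(k)$. Since lexicographic sums preserve elementary equivalence, (3) fails.

Conversely, suppose that (3) fails. Apply Theorem~\ref{thm:selfplace} to a countable elementary subfield of $k$. We obtain an ordered field $N$ with an undefinable convex valuation $v$ of type $(k,\Ginf(k))$. Let $K=N\pow G$, let $u$ be its henselian valuation with residue field $N$ and value group $G$, and let $w$ be the composition of $u$ with $v$. Then $w$ is convex, $Kw=Nv\equiv k$, and
\[
wK=G\oplus vN\equiv G\oplus\Ginf(k)\equiv G.
\]
By Fact~\ref{fact:ake}~(2), $w$ is undefinable. So (1) fails.
\end{proof}

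If only the residue field is prescribed, we can also decide when parameters are needed. The use of Beth's theorem follows \cite{Prestel}.

\begin{corollary}\label{cor:residue}
Let $k$ be an ordered field. All convex valuations with residue field elementarily equivalent to $k$ are definable if and only if a positive bounded formula with parameters defines $k^{>0}$. They are all definable without parameters if and only if a positive bounded formula without parameters defines $k^{>0}$.
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{lem:basic}~(1), Proposition~\ref{prop:overspill} and Theorem~\ref{thm:selfplace}.

Let $\varphi(x)$ be a parameter-free positive bounded definition of $k^{>0}$. By induction on formulas, residue maps of convex valuations preserve positive bounded formulas. Suppose that an ordered field $K$ has convex valuation rings $\OO_v\subsetneq\OO_w$ with $Kv\equiv Kw\equiv k$. Then some positive element of $Kw$ has residue $0$ in $Kv$. So $Kv\models\varphi(0)$, which is false. Thus an ordered field has at most one convex valuation with residue field elementarily equivalent to $k$, and Beth's theorem gives a parameter-free definition.

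Now suppose that there is no such $\varphi$. Take $N\equiv k$ and $F=\Q$ as in Lemma~\ref{lem:backforth}. Rational parameters can be removed by clearing denominators. No positive bounded formula $\psi(x)$ over $\Q$ holds on $(0,1]$ and fails at $0$, as otherwise $x\ge0\wedge(x\ge1\vee\psi(x))$ would define $k^{>0}$. By recursive saturation, there is some $a\in(0,1]$ with $a\rhd0$. Starting from this pair, Lemma~\ref{lem:backforth} gives a non-trivial convex valuation $v$ with $Nv\cong N$. By repeated composition, $N$ has infinitely many convex valuations with residue field isomorphic to $N$. If all convex valuations with residue field elementarily equivalent to $k$ were definable without parameters, then by compactness finitely many parameter-free formulas would define them all. This is a contradiction.
\end{proof}

\subsection{Henselian valuations}

An ordered field is \textbf{t-henselian} if it is elementarily equivalent to one with a non-trivial henselian valuation.

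\begin{lemma}\label{lem:thens}
If an ordered field $k$ has a non-trivial henselian valuation $u$, then $k$ is boundedly closed and $\Ginf(k)\equiv(uk)^\infty$. In particular, t-henselian ordered fields are boundedly closed.
\end{lemma}

\begin{proof}
Let $(k^*,u^*)$ be a $|k|^+$-saturated elementary extension of $(k,u)$, and let $\OO_w$ be the convex hull of $k$ in $k^*$. As $\OO_u$ is bounded in $k$, the valuation $w$ is the coarsening of $u^*$ belonging to $\conv(uk)$. This gives $\Ginf(k)\equiv(uk)^\infty$. The field $k^*w$ has a henselian valuation with residue field $k^*u^*$ and value group $\conv(uk)$. So $k^*w\equiv k$ by Facts~\ref{fact:ake}~(1) and~\ref{fact:hull}. By saturation $w$ is undefinable, and Proposition~\ref{prop:overspill} applies.
\end{proof}

The next corollary should be compared with the description by co-augmentability in \cite[Section~2]{BDJT}. It reduces the question to a single elementary equivalence of groups. By \cite[Theorem~A]{DJKK}, it holds equally for $\Lr$-definability.

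\begin{corollary}\label{cor:hens}
A henselian valuation $v$ on an ordered field $K$ is definable if and only if $Kv$ is not t-henselian or $vK\not\equiv vK\oplus\Ginf(Kv)$.
\end{corollary}

\begin{proof}
Put $k=Kv$ and $G=vK$. If $k$ is not t-henselian, then no ordered field has two henselian valuations with residue fields elementarily equivalent to $k$, since the finer one would induce a non-trivial henselian valuation on the residue field of the other. So $v$ is definable by Beth's theorem (cf.\ \cite[Theorem~A]{BDJT}). If $G\not\equiv G\oplus\Ginf(k)$, then Theorem~\ref{thm:main} applies.

Otherwise, condition (3) of Theorem~\ref{thm:main} fails by Lemma~\ref{lem:thens}. Its proof gives a countable $k_0\preceq k$, a convex valuation $v'$ on some $N\succeq k_0$ which is trivial on $k_0$, and an undefinable valuation $w$ of type $(k,G)$ on $N\pow G$ inducing $v'$. Since $k_0$ is t-henselian, for each $d\ge2$ there is $\varepsilon\in k_0^{>0}$ such that
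\[
X^d+X^{d-1}+a_{d-2}X^{d-2}+\ldots+a_0
\]
has a zero whenever all $|a_i|\le\varepsilon$. This remains true in $N$, and $\MM_{v'}\subseteq[-\varepsilon,\varepsilon]$. By \cite[Theorem~4.1.3]{EP}, $v'$ is henselian, and hence so is $w$. Fact~\ref{fact:ake}~(1) gives $(K,<,v)\equiv(N\pow G,<,w)$, so $v$ is undefinable.
\end{proof}

\subsection*{Comparison to earlier conditions}

By Remark~\ref{rem:groups} and Lemma~\ref{lem:basic}~(2), each of the three conditions of \cite[Theorem~5.3]{KKL} and \cite[Theorem~3.1]{DJKK} implies condition (3) of Theorem~\ref{thm:main}. The following example shows that no disjunction of a condition on $k$ and a condition on $G$ can be exact.

\begin{example}
Let $A=\coprod_{\omega^*}\Z$, $k=\R\pow A$ and $G=\coprod_\omega\Z$. By Lemma~\ref{lem:thens}, $\R$ and $k$ are boundedly closed, with $\Ginf(\R)\equiv\Q$ and $\Ginf(k)\equiv A^\infty$. The $n$-spines of $A$ and $G$ have order types $\omega$ and $\omega^*$, and all their points carry the same colours. The proof of Proposition~\ref{prop:groups}, with $E$ a long finite chain, shows that $\Sp_n(A^\infty)\equiv\zeta$ with these colours. It follows that
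\[
G\equiv G\oplus A^\infty,\qquad \Q\equiv\Q\oplus\Q,\qquad G\not\equiv G\oplus\Q,\qquad \Q\not\equiv\Q\oplus A^\infty.
\]
Hence all convex valuations of type $(\R,G)$ or $(k,\Q)$ are definable, while there are undefinable ones of type $(k,G)$ and of type $(\R,\Q)$. None of these four types satisfies any of the three earlier conditions.
\end{example}

\section{Examples limiting the criterion}\label{sec:examples}

We have seen that t-henselian ordered fields are boundedly closed, and that boundedly closed fields are closed in their real closure. Both implications turn out to be strict. Our examples use a quartic curve with prescribed rational points; the Fermat quartic is used for a related purpose in \cite[Example~3.7]{DJKK}.

\begin{construction}\label{constr}
Let $F$ be an ordered field, let $c\in F$, and let $a_1,a_2,\ldots\in F$ be such that each $1-ca_j^4$ is a non-zero fourth power in $F$. In the ordered field $\bigcup_jF\pow t\pow{\tau_1}\cdots\pow{\tau_j}$ of iterated Laurent series, put $s=c+t$ and $x_j=a_j+\tau_j$. By Hensel's Lemma, $1-sx_j^4$ has a positive fourth root $y_j$. Let
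\[
F'=F(t,x_1,y_1,x_2,y_2,\ldots).
\]
The convex hull of $F$ in $F'$ is a valuation ring with residue field $F$. For this valuation, $t$ has the least positive value and $x_j$ has residue $a_j$.
\end{construction}

\begin{lemma}\label{lem:coding}
The solutions of $sx^4+y^4=1$ in $F'$ are $(0,\pm1)$ and the $(\pm x_j,\pm y_j)$.
\end{lemma}

\begin{proof}
Let $F_0=F(s)$ and $F_j=F_{j-1}(x_j,y_j)$. The curve $C\colon sX^4+Y^4-Z^4=0$ is smooth of genus $3$. Since $x_j$ is transcendental over $F_{j-1}$, the field $F_j$ is the function field of $C$ over $F_{j-1}$. In particular, $F_0$ is relatively algebraically closed in $F'$.

A solution $(x,y)$ in $F_0$ gives a point $(s^{1/4}x,y)$ of the Fermat quartic over the rational function field $F(s^{1/4})$. Such a point is constant. So $sx^4\in F$, which forces $x=0$.

Let $L=F_{j-1}$. A solution in $F_j$ but not in $L$ is the image of $(x_j,y_j)$ under a non-constant $L$-morphism $\sigma\colon C\to C$. By the Riemann--Hurwitz formula, $\sigma$ is an automorphism. In characteristic $0$, all automorphisms of the Fermat quartic are given by monomial matrices \cite{Tzermias}. So $\sigma$ is given by a monomial matrix, which can be scaled to have entries in $L$. It multiplies the form defining $C$ by some $\lambda\in L^\times$. Multiplication by $\lambda$ therefore permutes the classes of $s,1,-1$ in $L^\times/(L^\times)^4$, according to the permutation of the variables. Taking the product of the classes shows that $\lambda^3$, and hence $\lambda$, is a fourth power. The three classes are distinct, so the matrix is diagonal. Its entries have equal fourth powers and thus agree up to sign.
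\end{proof}

\begin{example}\label{ex:complete}
We construct an ordered field which is closed in its real closure but not boundedly closed. Let $k_0=\Q$, $c_0=0$ and $x_{0,j}=q_j=\frac12+\frac1{j+2}$ for $j\in\N$. For $n\in\N$, apply Construction~\ref{constr} to $k_{n-1}$, $c_{n-1}$ and $(x_{n-1,j})_{j>n}$. This gives a field $k_n$ and elements $t_n$, $c_n=c_{n-1}+t_n$ and $x_{n,j},y_{n,j}\in I$ for $j>n$. Each $x_{n,j}$ is infinitesimally close to $q_j$. Put $L=\bigcup_nk_n$ and $f(z,x,y)=zx^4+y^4-1$.

The $t_n$ are coinitial in $L^{>0}$, and the convex hull of $k_n$ in $L$ has residue field $k_n$. In $L$ we have, for $n\in\N$,
\begin{gather}
|c_m-c_n|\le2t_{n+1}\quad\text{for all }m\ge n,\label{eq:cauchy}\\
x,y\in I\text{ and }|f(c_n,x,y)|\le3t_{n+1}\quad\text{imply}\quad x<q_n.\label{eq:escape}
\end{gather}
To see \eqref{eq:escape}, pass to residues in $k_n$ and apply Lemma~\ref{lem:coding}.

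The completion $\widehat L$ has no proper dense extension, so it is closed in its real closure. Let $c=\lim c_n\in\widehat L$. Then $|f(c,x_{n,n+1},y_{n,n+1})|\le2t_{n+1}$, so $f(c,x,y)$ takes values arbitrarily close to $0$ on $[\frac12,1]\times I$. However, it has no zero there. Indeed, the convex hull of $k_n$ in $\widehat L$ still has residue field $k_n$. By Lemma~\ref{lem:coding}, the first coordinate of a zero would, for every $n$, be infinitesimally close to some $q_j$ with $j>n$, which is impossible. Hence $\widehat L$ is not boundedly closed, and every convex valuation with residue field $\widehat L$ is definable.
\end{example}

One might hope that it suffices to test polynomial images of boxes, as in this example. To show that no fixed number of quantifier blocks suffices, we use the pointwise definable models of Paris and Kirby.

\begin{fact}\label{fact:pk}
For every $d\in\N$ there is a non-standard model $\mathfrak N$ of all true $\Pi_d$-sentences of arithmetic in which $\N_0$ is definable.
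\end{fact}

Indeed, let $e$ be a non-standard element of a model of true arithmetic. The elements which are $\Sigma_d$-definable from $e$ form a $\Sigma_d$-elementary substructure $\mathfrak N$ (see \cite[Chapter~10]{Kaye}). Let $\sigma_d$ be a universal $\Sigma_d$-formula. Then $z\in\mathfrak N$ is non-standard if and only if every element of $\mathfrak N$ is, for some $i<z$, the unique solution of $\sigma_d(i,e,x)$.

\begin{proposition}\label{prop:hierarchy}
For every $r\in\N$ there is an ordered field which is not boundedly closed, but in which all prenex positive bounded formulas with at most $r$ quantifier blocks define closed sets.
\end{proposition}

\begin{proof}
We keep the notation of Example~\ref{ex:complete}. Each indeterminate used in the construction of $L$ is positive and infinitesimal over the preceding ones. So these indeterminates generate a computable ordered field, and $L$ is generated by a computable sequence in its real closure. Hence $L$ has a computable presentation in which $(t_n)$ and $(c_n)$ are computable. Fix arithmetical formulas defining these data, the convex hull $\OO$ of $\Q$ in $L$, and the residue map $\OO\to\Q$.

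Take $\mathfrak N$ as in Fact~\ref{fact:pk}, and let $K$ be the structure defined in $\mathfrak N$ by the formulas for $L$. The following properties are expressed by true sentences whose complexity is bounded in terms of $r$. They therefore hold if $d$ is large enough.
\begin{itemize}
\item $K$ is an ordered field extending $L$, the sequence $(t_n)$ indexed by $\mathfrak N$ is positive and decreasing, and \eqref{eq:cauchy} and \eqref{eq:escape} hold in $K$ for indices in $\mathfrak N$.
\item $\OO^{\mathfrak N}$ is a convex valuation ring for which $t_1$ has the least positive value. Its residue field is $\Q^{\mathfrak N}$, in which J.~Robinson's formula \cite{Robinson} defines the integers of $\mathfrak N$.
\item $\mathfrak N$ satisfies induction on $n$ for all statements $K\models\chi(t_n,\ul b)$, where $\chi$ is prenex with at most $r$ quantifier blocks.
\end{itemize}
Let $\OO_v$ be the convex hull of $L$ in $K$, and let $k=Kv$. Then $L$ is a cofinal subfield of $k$. We have $t_n>\MM_v$ if and only if $n$ is standard. So no such $\chi$ defines $\{\varepsilon\mid\varepsilon>\MM_v\}$, and Proposition~\ref{prop:overspill} gives the required closedness in $k$.

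The ring $\OO^{\mathfrak N}\subseteq\OO_v$ induces a convex valuation $u$ on $k$ with residue field $\Q^{\mathfrak N}$ and least positive value $u(t_1)$. The set $S=\{q_j\mid j\in\N\}$ is definable in $ku$. We claim that its preimage $\widetilde S$ in $I_k$ has a positive bounded definition with parameters. Every element of $ku$ lies in $I$ or is the inverse of an element of $I$. So $S$ has a definition built from polynomial inequalities $g\ge0$ and $g>0$ by $\wedge$, $\vee$ and quantifiers over $I$. Lift its parameters to $\OO_u$, replace $g\ge0$ by $g\ge0\vee g^2\le t_1$, and replace $g>0$ by $g\ge0\wedge g^2\ge t_1$. By \eqref{eq:discrete}, the resulting formula defines $\widetilde S$ within $I_k$.

Let $c\in k$ be the residue of $c_\nu$ for a non-standard $\nu$. Then $V=\{f(c,x,y)\mid x\in\widetilde S,\ y\in I_k\}$ has a positive bounded definition with parameters. As in Example~\ref{ex:complete}, the points $(x_{n,n+1},y_{n,n+1})$ show that $0$ lies in the closure of $V$. Suppose that $f(c,x,y)=0$ with $x,y\in I_k$, and take lifts $x',y'\in I_K$. For every $n\in\N$, \eqref{eq:cauchy} gives $|f(c_n,x',y')|\le3t_{n+1}$, and so $x\le q_n$ by \eqref{eq:escape}. As $(q_n)$ is strictly decreasing, $x\notin\widetilde S$. Thus $0\notin V$, and $k$ is not boundedly closed.
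\end{proof}

Our last example shows that the passage to elementarily equivalent residue fields in Theorem~\ref{thm:main} cannot be avoided. It has the Bolzano--Weierstrass property for $\omega_1$-sequences, which was first obtained for an ordered field by Sikorski \cite{Sikorski}.

\begin{proposition}\label{prop:omega1}
There is a boundedly closed field $k$ which is not t-henselian, and such that every convex valuation with residue field isomorphic to $k$ is definable.
\end{proposition}

\begin{proof}
We build countable ordered fields $k_\alpha$ for $\alpha<\omega_1$, starting with $k_0=\Q$ and taking unions at limits. Given $k_\alpha$, enumerate its interval $[1,2]$ as $b_1,b_2,\ldots$, and put $a_{2j-1}=4j$ and $a_{2j}=4j+b_j$. Let $k_{\alpha+1}$ and $t_\alpha\in k_{\alpha+1}$ be given by Construction~\ref{constr} with $c=0$. Let $k=\bigcup_\alpha k_\alpha$. By transfinite induction, the convex hull $\OO_\alpha$ of $k_\alpha$ in $k$ has residue field $k_\alpha$, and $t_\alpha$ has the least positive value for it. By Lemma~\ref{lem:coding}, $1-t_\alpha$ is not a fourth power in $k_{\alpha+1}$, and hence not in $k$. As the $t_\alpha$ tend to $0$, the field $k$ is not t-henselian.

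Let $(y_\alpha)_{\alpha<\omega_1}$ be any sequence in $I_k$, and let $z_\alpha\in k_\alpha$ be the residue of $y_\alpha$ for $\OO_\alpha$. If $\alpha$ is a limit, then $z_\alpha\in k_\beta$ for some $\beta<\alpha$. By Fodor's lemma and the countability of the $k_\beta$, there is some $z$ with $z_\alpha=z$ for uncountably many $\alpha$. Along these indices, $y_\alpha$ converges to $z$. Now let $Z\subseteq k^n\times I$ be closed, and let $\ul p$ lie in the closure of its projection to $k^n$. Choose $(\ul p_\alpha,y_\alpha)\in Z$ with $\ul p_\alpha$ within $t_\alpha$ of $\ul p$. Then $(\ul p,z)\in Z$ for $z$ as above. So existential quantification over $I$ preserves closedness. Since $\wedge$, $\vee$ and universal quantification always do, $k$ is boundedly closed.

Finally, let $v$ be a convex valuation on $K$ with $Kv=k$. The preimage $R_\alpha$ of $\OO_\alpha$ is a convex valuation ring of $K$ with residue field $k_\alpha$, and $\OO_v=\bigcup_\alpha R_\alpha$. For $e\in K$, put $M(e)=\{z\in K\mid z^2<e\}$. If $e_\alpha$ lifts $t_\alpha$, then $M(e_\alpha)$ is the maximal ideal of $R_\alpha$ by \eqref{eq:discrete}. In particular $R_0$, the convex hull of $\Z$ in $K$, is definable.

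Call $e$ \emph{good} if $M(e)$ is the maximal ideal of a convex valuation ring $R(e)$ and, for some $e'\in K$, the image $D$ of
\[
\{x\in R_0\mid ex^4+y^4-1\in M(e')\text{ for some }y\in R_0\}
\]
in the residue field of $R(e)$ has the following two properties: distinct elements of $D$ have distance at least $1$, and $[1,2]\subseteq D-D$. The set of good elements is definable. Each $e_\alpha$ is good, since for $e'=e_{\alpha+1}$ Lemma~\ref{lem:coding} gives $D=\{0,\pm a_1,\pm a_2,\ldots\}$.

If $e$ is good, then $D$ is countable, as each of its elements is bounded by an integer. So the residue field of $R(e)$ is countable. As $k$ is uncountable, $R(e)$ cannot contain $\OO_v$, and thus $R(e)\subseteq\OO_v$. Hence $\OO_v$ is the union of the $R(e)$ for good $e$, which is a definable set.
\end{proof}

\begin{remark}
Let $k$ be as in Proposition~\ref{prop:omega1}. Every henselian valuation of type $(k,\Ginf(k))$ is definable by Corollary~\ref{cor:hens}, whereas Theorem~\ref{thm:selfplace} provides an undefinable convex valuation of this type. So the convex and the henselian criterion differ. It also follows that the class of ordered fields $k'$ such that all convex valuations with residue field isomorphic to $k'$ are definable is not closed under elementary equivalence.
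\end{remark}

\section{Open questions}\label{sec:questions}

The proof of Proposition~\ref{prop:omega1} depends on the uncountability of $k$. On the other hand, by Theorem~\ref{thm:selfplace} every countable boundedly closed field has a countable elementary extension which is the residue field of an undefinable convex valuation.

\begin{question}
Is every countable boundedly closed field itself the residue field of an undefinable convex valuation?
\end{question}

Corollary~\ref{cor:residue} settles parameter-free definability when only the theory of the residue field is given. We do not have an equally explicit answer when the value group is prescribed as well.

\begin{question}
For which pairs $(k,G)$ is every convex valuation of type $(k,G)$ definable without parameters?
\end{question}

\end{document}
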